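\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\bv}{\mathbf v}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\bx}{\mathbin{\square}}
\newcommand{\exl}{\mathrm{ex}_{\mathrm{lin}}}
\newcommand{\tp}{\operatorname{top}}

\title{Hypertrees in linear hypergraphs of given average degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

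\begin{document}

\begin{abstract}
We consider the Erd\H os--S\'os problem for linear hypergraphs. A hypergraph is \emph{linear} if any two edges share at most one vertex, and a \emph{hypertree} is a connected linear hypergraph without cycles. For each fixed uniformity $r\ge3$ we prove the following.
\begin{itemize}
\item[(i)] A linear $r$-uniform hypergraph of average degree $(1+o(1))k$ contains a path with $k$ edges. This determines the linear Tur\'an number of long paths asymptotically. For $r=3$ it lowers the bound $3kn/2$ of Gy\'arf\'as, Ruszink\'o and S\'ark\"ozy to $(1+o(1))kn/3$.
\item[(ii)] The same average degree forces every hypertree with $k$ edges and maximum degree at most $\sqrt k/(\log k)^{8r}$.
\item[(iii)] Any $\alpha$-proportion of the edges of an $n$-vertex Steiner system contains every hypertree of bounded degree on $(\alpha-o(1))n$ vertices.
\end{itemize}
The average degree in (i) and (ii) is asymptotically optimal. We also show that (ii) fails for $r=4$ if the maximum degree is unrestricted.
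\end{abstract}
\maketitle

\section{Introduction and our results}

\subsection{Trees and average degree}
Erd\H os and Gallai~\cite{EG} proved that a graph of average degree greater than $k-1$ contains a path with $k$ edges. Erd\H os and S\'os conjectured that such a graph contains every tree with $k$ edges. Their conjecture was proved in 2026 by a short counting argument found by GPT-6 Astra; see the accounts of Riordan and Scott~\cite{RS} and Wood~\cite{Wood}.

We are interested in the same question for linear hypergraphs. An \emph{$r$-graph} is a hypergraph whose edges all have size $r$. The \emph{codegree} of two vertices is the number of edges containing both, and an $r$-graph is \emph{linear} if no codegree exceeds one. A \emph{hypertree} is an $r$-graph that can be grown from one edge by repeatedly adding an edge with exactly one old vertex. So a hypertree with $k$ edges has $(r-1)k+1$ vertices. The \emph{path} $P_k$ is the hypertree with edges $e_1,\dots,e_k$ in which only consecutive edges meet. A \emph{Steiner system} is an $r$-graph in which all codegrees equal one.

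For $r\ge3$ there is a difficulty which is absent for graphs. Each new edge needs several unused vertices at once. When most vertices have been used, the remaining ones may span very few edges. Thus a sharp result has to solve a hypergraph matching problem, of the kind usually treated by the R\"odl nibble, while also keeping the chosen edges connected.

\subsection{Linear Tur\'an numbers of paths and hypertrees}
The \emph{linear Tur\'an number} $\exl(n,T)$ is the largest number of edges in a linear $r$-graph on $n$ vertices with no copy of $T$. For the triangle, estimating it is the $(6,3)$-problem of Ruzsa and Szemer\'edi~\cite{RSz}, and longer cycles were treated by Collier-Cartaino, Graber and Jiang~\cite{CGJ}.

Gy\'arf\'as, Ruszink\'o and S\'ark\"ozy~\cite{GRS} began the study of the acyclic case. For $r=3$ they showed that $\exl(n,T)\le(2k-3)n$ for every hypertree with $k\ge2$ edges, and that $\exl(n,P_k)\le 3kn/2$. Zhou and Yuan~\cite{ZY} extended the latter bound to $(2r-3)kn/2$ for general $r$. To our knowledge these are the best upper bounds for long paths.

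The natural lower bound is much smaller. By Wilson's theorem~\cite{Wil}, there is a Steiner system on at most $(r-1)k$ vertices in which every degree is $k-O_r(1)$. It is too small to contain a hypertree with $k$ edges, and disjoint copies of it have about $kn/r$ edges. Our main theorem shows that this construction is asymptotically optimal for paths, and for all hypertrees of moderate degree.

\begin{corollary}\label{cor:turan}
For all $r\ge3$ and $\eps>0$ there is $k_0$ with the following property. If $T$ is an $r$-uniform hypertree with $k\ge k_0$ edges and $\Delta(T)\le\sqrt k/(\log k)^{8r}$, then
\[
(1-\eps)\frac{kn}{r}\le \exl(n,T)\le(1+\eps)\frac{kn}{r}.
\]
The upper bound holds for all $n$, and the lower bound for $n\ge 2rk/\eps$.
\end{corollary}

\subsection{Hypertrees in Steiner systems}
Elliott and R\"odl~\cite{ER} conjectured that a Steiner triple system on $n$ vertices contains every hypertree with $(1-o(1))n$ vertices. This was confirmed by Im, Kim, Lee and Methuku~\cite{IKLM}. Im and Lee~\cite{IL} found almost spanning cycles and certain almost spanning hypertrees in linear hypergraphs of large minimum degree. We obtain a density version in every uniformity.

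\begin{corollary}\label{cor:steiner}
For all $r\ge3$ and $1\ge\alpha>\eps>0$ there is $n_0$ with the following property. Let $H$ consist of at least an $\alpha$-proportion of the edges of an $r$-uniform Steiner system on $n\ge n_0$ vertices. Then $H$ contains every $r$-uniform hypertree with at most $(\alpha-\eps)n$ vertices and maximum degree at most $\sqrt n/(\log n)^{9r}$.
\end{corollary}

To see this, lengthen the hypertree by a path until it has $k=\lfloor(\alpha-\eps)n/(r-1)\rfloor$ edges, and apply Corollary~\ref{cor:turan}. For $r=3$ and $\alpha=1$ the theorem of~\cite{IKLM} is stronger, as it has no degree restriction.

\subsection{Hypertrees in weighted hypergraphs}
Linearity can be relaxed. A \emph{fractional packing} of an $r$-graph $H$ is a function $\omega\colon E(H)\to[0,1]$ such that the edges containing any two given vertices have total weight at most one.

\begin{theorem}\label{thm:main}
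For all $r\ge3$ and $\eps>0$ there is $k_0$ with the following property. Let $T$ be an $r$-uniform hypertree with $k\ge k_0$ edges and $\Delta(T)\le\sqrt k/(\log k)^{8r}$. If an $r$-graph $H$ on $n\ge1$ vertices has a fractional packing of total weight at least $(1+\eps)kn/r$, then $H$ contains $T$.
\end{theorem}

Taking $\omega\equiv1$ gives the upper bound in Corollary~\ref{cor:turan}. More generally, if all codegrees are at most $\ell$, then average degree $(1+\eps)\ell k$ suffices. No relation between $n$ and $k$ is assumed. The hypothesis on $\Delta(T)$ cannot simply be deleted.

\begin{proposition}\label{prop:star}
Suppose that $r-1\ge3$ is a prime power. Then there is $c>0$ such that, for infinitely many $k$, some linear $r$-graph of average degree at least $(1+c)k$ omits some hypertree with $k$ edges.
\end{proposition}

Our starting point is the method by which Kim, K\"uhn, Kupavskii and Osthus~\cite{KKKO} find long rainbow cycles. They view short pieces of the desired structure as edges of an auxiliary hypergraph with small codegrees. A matching theorem based on that of Pippenger and Spencer~\cite{PS} then yields disjoint pieces with almost no waste. The pieces are joined through a reserved set of vertices and colours. The joins are wasteful, but there are few of them.

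We also match short pieces efficiently and pay extra for a few joins. However, our host may be arbitrarily sparse, so two given pieces usually cannot be joined at all. (For rainbow paths in regular graphs, Buci\'c, Frederickson, M\"uyesser, Pokrovskiy and Yepremyan~\cite{BFMPY} overcame this obstacle using expansion.) We therefore prove a matching lemma which adds one piece at a time, at a prescribed place. It tracks the density at which a random vertex set first contains the part of $T$ built so far. Measuring progress in this way, and Lemma~\ref{lem:union}, come from the proof of the Erd\H os--S\'os conjecture~\cite{RS,Wood}.

Section~\ref{sec:prelim} contains the matching lemma and our other tools. Section~\ref{sec:small} deals with the small branches of $T$, and Section~\ref{sec:proof} completes the proof of Theorem~\ref{thm:main}. In Section~\ref{sec:concl} we prove Proposition~\ref{prop:star} and list some open cases. The codegree calculation needed for the matching lemma is in the appendix.

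\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Until the end of Section~\ref{sec:proof}, and in the appendix, we fix $r,\eps,T,H,\omega$ as in Theorem~\ref{thm:main}. We may assume that $\eps\le1$ and that all weights are positive. We take $k$ to be large in terms of $r$ and $\eps$. Asymptotic notation refers to $k\to\infty$ and is uniform in everything except $r$ and $\eps$. Put
\begin{equation}\label{eq:param}
\eta:=\frac{\eps}{10},\quad L:=\log k,\quad \tau:=L^{-4},\quad a:=\tau^{-r},\quad m:=\frac{k}{L^2},\quad K:=\Big\lfloor\frac{\sqrt k}{L^{2r+4}}\Big\rfloor .
\end{equation}

Let $V:=V(H)$, and let $d(w)$ be the total weight of the edges containing $w$. Deleting a vertex with $d(w)<k/r$ makes the hypothesis on the total weight strict, so repeated deletions cannot remove every vertex. Hence we may assume that
\begin{equation}\label{eq:deg}
d(w)\ge k/r\ \text{ for all }w\in V,\qquad \bar d:=\frac1n\sum_{w\in V}d(w)\ge(1+\eps)k .
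\end{equation}
Let $\pi$ be the probability distribution on $V$ given by $\pi(w):=d(w)/(n\bar d)$.

An \emph{arc} is an ordering $\bv=(v_0,\dots,v_{r-1})$ of an edge $e$ of $H$. Its \emph{mass} is $\mu(\bv):=\omega(e)/(r-1)!$. We say that $\bv$ is an arc \emph{from} $v_0$ with \emph{new vertices} $v_1,\dots,v_{r-1}$. Write $\mu_w$ for the restriction of $\mu$ to the arcs from $w$. We use three facts throughout: $\mu$ is invariant under permuting coordinates; $\mu_w$ has total mass $d(w)$; and the arcs from $w$ with a given new vertex have total mass at most one.

In a rooted hypertree, $\tp(f)$ is the vertex of the edge $f$ nearest to the root. The other vertices of $f$ are its \emph{lower vertices}, and we list them in a fixed order. The \emph{children} of $f$ are the edges whose top is a lower vertex of $f$. An \emph{embedding} of a hypertree is an injection into $V$ which maps edges to edges of $H$.

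\subsection{Thresholds of up-sets}
An \emph{up-set} is a family $\cU\subseteq2^V$ closed under taking supersets. Let $V_t$ contain each vertex independently with probability $t$, and put $p_\cU(t):=\Pro[V_t\in\cU]$. The \emph{threshold} of $\cU$ is
\[
\Phi(\cU):=\tau+\int_\tau^{1-\tau}\big(1-p_\cU(t)\big)\,dt .
\]
Larger up-sets have smaller thresholds, with $\Phi(2^V)=\tau$ and $\Phi(\emptyset)=1-\tau$. For $S\subseteq V$ define the up-sets
\begin{gather*}
\cU^{+S}:=\{A:A\cup S\in\cU\},\qquad \cU^{-S}:=\{A:A\setminus S\in\cU\},\\
\cU\bx\cW:=\{A\cup B:\ A\in\cU,\ B\in\cW,\ A\cap B=\emptyset\}.
\end{gather*}
The operation $\bx$ is commutative and associative, with identity $2^V$. The next lemma is the exchange of blocks from~\cite{RS,Wood}, stated for arbitrary up-sets.

\begin{lemma}\label{lem:union}
All up-sets $\cU,\cW$ satisfy $\Phi(\cU\bx\cW)\le\Phi(\cU)+\Phi(\cW)+3\tau$.
\end{lemma}

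\begin{proof}
Let $N(\cU)$ count the pairs consisting of an ordering of $V$ and a (possibly empty) initial segment whose vertex set is not in $\cU$. Then
\[
\frac{N(\cU)}{(n+1)!}=\sum_{A\notin\cU}\frac{|A|!\,(n-|A|)!}{(n+1)!}=\int_0^1\big(1-p_\cU(t)\big)\,dt,
\]
and this differs from $\Phi(\cU)$ by at most $\tau$. So it suffices to show that $N(\cU\bx\cW)\le N(\cU)+N(\cW)$.

Consider a pair whose segment lies in $\cU$ but not in $\cU\bx\cW$. Write the ordering as $RXY$, where $RX$ is the given segment and $R$ is the shortest initial segment in $\cU$. Then $X\notin\cW$, so the ordering $XRY$ with the segment $X$ is counted by $N(\cW)$. This map is injective, since $R$ is the shortest initial segment of $RY$ in $\cU$.
\end{proof}

\subsection{A matching lemma}
Let $S$ be a random sequence of distinct vertices, which we also regard as a set. For $z\in S$, let $S_{<z}$ be the set of entries before $z$. For $z\in V$, $q\in(0,1)$ and $A\subseteq V$, put
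\[
Y_z^q(A):=\E_S\Big[\one\{z\in S\}\,\one\{S_{<z}\subseteq A\}\,q^{-|S_{<z}|}\Big].
\]
We call $S$ \emph{$\lambda$-light} if
\[
\sum_{z\in V}\E\big(Y_z^q(V_q)-\lambda\big)_+\le k^{-2}\qquad\text{for all }q\in[\tau,1-\tau],
\]
where $x_+:=\max\{x,0\}$. One should think of $S$ as a random edge of an auxiliary hypergraph. The mean of $Y_z^q(V_q)$ is the normalised degree $\Pro[z\in S]$, and small codegrees make it concentrated.

\begin{lemma}\label{lem:match}
If $S$ is $\lambda$-light, then every up-set $\cU$ satisfies
\begin{enumerate}[label={\rm(\roman*)}]
\item $\Phi(\cU)-\E\,\Phi(\cU^{+S})\le\lambda\big(1-\Phi(\cU)\big)+k^{-2}$,
\item $\E\,\Phi(\cU^{-S})-\Phi(\cU)\le\lambda\,\Phi(\cU)+k^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $p:=p_\cU$ and $\cP_z:=\{A: A\cup\{z\}\in\cU,\ A\setminus\{z\}\notin\cU\}$. Membership of $A$ in $\cP_z$ does not depend on whether $z\in A$. The Margulis--Russo formula~\cite{Rus} states that $p'(t)=\sum_z\Pro[V_t\in\cP_z]$.

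Fix $t\in[\tau,1-\tau]$ and an outcome of $S$. Adding the entries of $S$ one by one gives
\[
\Pro[V_t\cup S\in\cU]-p(t)=(1-t)\sum_{z\in S}\Pro[V_t\cup S_{<z}\in\cP_z].
\]
The set $V_t\cup S_{<z}$ is distributed as $V_t$ conditioned on containing $S_{<z}$. So the average of the right side over $S$ equals
\[
(1-t)\sum_{z\in V}\E\big[\one\{V_t\in\cP_z\}\,Y_z^t(V_t)\big]\le\lambda(1-t)p'(t)+k^{-2}.
\]
Integration by parts gives $\int_\tau^{1-\tau}(1-t)p'(t)\,dt\le\tau+\int_\tau^{1-\tau}p(t)\,dt=1-\Phi(\cU)$, which proves (i).

In the same way, removing the entries one by one shows that the average of $p(t)-\Pro[V_t\setminus S\in\cU]$ equals
\[
t\sum_{z\in V}\E\big[\one\{V_t\in\cP_z\}\,Y_z^{1-t}(V\setminus V_t)\big]\le\lambda tp'(t)+k^{-2}.
\]
Now (ii) follows from $\int_\tau^{1-\tau}tp'(t)\,dt\le1-\tau-\int_\tau^{1-\tau}p(t)\,dt=\Phi(\cU)$.
\end{proof}

Each piece of $T$ will require one use of (i) and one use of (ii). The two bounds add up to about $\lambda$, and this is the source of the sharp constant.

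\subsection{Random embeddings of small hypertrees}
Let $F$ be a hypertree with root $x$. List its edges as $f_1,\dots,f_s$ so that every edge precedes its children. A \emph{growth process from $w$} builds a random map $\phi\colon V(F)\to V$ with $\phi(x)=w$. In step $i$ it chooses an arc from $\phi(\tp(f_i))$ and maps the lower vertices of $f_i$, in order, to the new vertices of this arc. We require that, given the earlier steps, each arc $\bv$ is chosen with probability at most $\rho_i\mu(\bv)$, where $\rho_i\le2/m$ is determined by the earlier steps. The map $\phi$ need not be injective. The \emph{load} of the process is the random variable
\[
\Lambda:=a\rho_1+\rho_2+\dots+\rho_s .
\]
Let $S(\phi)$ list the images of the lower vertices of $f_1$, then those of $f_2$, and so on.

The vertices of the first edge are strongly correlated with each other, which is why $\rho_1$ carries the factor $a$. Every later edge is attached at a random vertex, so it contributes only small codegrees. The following lemma expresses this, and is proved in the appendix.

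\begin{lemma}\label{lem:light}
Let $F$ be a hypertree with $s\le K$ edges whose root has degree one. Let $\phi$ be a random embedding of $F$. Suppose that the law of $\phi$ is pointwise at most $1+1/L$ times the law of a growth process from $w$ with load $\Lambda$. Then $S(\phi)$ is $\lambda$-light for $\lambda=(1+\eta)\E\Lambda+\eta s/k$, where $\E\Lambda$ refers to the growth process.
\end{lemma}

The \emph{free process} chooses each arc $\bv$ from the current vertex $u$ with probability $\mu(\bv)/d(u)$. By~\eqref{eq:deg}, it is a growth process with $\rho_i=1/d(\phi(\tp(f_i)))\le r/k$. If its starting vertex has distribution $\pi$, we call the resulting law the \emph{free law}. This law gives a homomorphism $\phi$ the probability
\[
\frac1{n\bar d}\prod_{f\in E(F)}\frac{\omega(\phi(f))}{(r-1)!}\prod_{y\in V(F)}d(\phi(y))^{1-\deg_F(y)} .
\]
So the free law does not depend on the root, and under it every $\phi(y)$ has distribution $\pi$. We need to make $\phi$ injective while keeping the latter property exactly.

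\begin{lemma}\label{lem:coupling}
Let $\alpha,\beta$ be probability distributions on finite sets $X,Y$. Let $Z\subseteq X\times Y$ and $b\le1/6$. Suppose that $\beta(\{y:(x,y)\in Z\})\le b$ for all $x$, and $\alpha(\{x:(x,y)\in Z\})\le b$ for all $y$. Then some coupling of $\alpha$ and $\beta$ vanishes on $Z$ and is pointwise at most $(1+4b)(\alpha\times\beta)$.
\end{lemma}

\begin{proof}
For $(x,y)\in Z$, choose $(x',y')$ according to $\alpha\times\beta$, conditioned on none of $(x,y')$, $(x',y)$, $(x',y')$ lying in $Z$. The conditioning event has probability at least $1-3b$. Add to $\alpha\times\beta$ the signed measure
\[
\sum_{(x,y)\in Z}\alpha(x)\beta(y)\,\E\big[\delta_{(x,y')}+\delta_{(x',y)}-\delta_{(x,y)}-\delta_{(x',y')}\big].
\]
This preserves both marginals and removes all mass from $Z$. Any other pair loses at most $b/(1-3b)\le1$ times its mass, and gains at most $2b/(1-3b)\le4b$ times its mass.
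\end{proof}

\begin{lemma}\label{lem:stationary}
Every hypertree $F$ with at most $K$ edges has a random embedding $\phi$ such that each $\phi(y)$ has distribution $\pi$, and the law of $\phi$ is pointwise at most $1+1/L$ times the free law.
\end{lemma}

\begin{proof}
Put $b:=2r^2K/k$, and note that $(1+4b)^K\le1+1/L$. Starting from a single vertex, we prove the statement for hypertrees with $i$ edges with the factor $(1+4b)^i$.

Suppose that we have the required $\phi$, and wish to add an edge at the vertex $y$. For $w\in V$, let $\alpha$ be the law of $\phi$ given $\phi(y)=w$, and let $\beta:=\mu_w/d(w)$. Let $Z$ consist of the pairs $(\phi,\bv)$ for which a new vertex of $\bv$ lies in the image of $\phi$. For fixed $\phi$, the offending arcs have $\beta$-measure at most $rK/d(w)\le b$.

Now fix $\bv$. Since $\phi(y)$ has distribution $\pi$, the law $\alpha$ is at most twice that of the free process from $w$ rooted at $y$. Each step of that process has a given new vertex with probability at most $r/k$. So the offending $\phi$ have $\alpha$-measure at most $2(r-1)Kr/k\le b$.

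For each $w$, extend $\phi$ using the coupling from Lemma~\ref{lem:coupling}. The extension is injective, the law of the old part is unchanged, and the density relative to the free law grows by a factor of at most $1+4b$. The new arc has law $\mu/(n\bar d)$, so each of its entries has distribution $\pi$.
\end{proof}

\subsection{Partitioning the hypertree}
Root $T$ at a vertex of degree one, and let $f_0$ be the edge containing the root. The \emph{branch} $T_f$ consists of $f$ and all its descendants. Given $X\subseteq V(T)$, let $F_f$ consist of the edges that can be reached from $f$ by repeatedly passing to a child whose top is not in $X$ (including $f$ itself). An edge is \emph{leading} if its top lies in $X$.

\begin{lemma}\label{lem:cut}
There is a set $X$ containing the root such that $e(F_f)\le K$ for all $f$, and the number of leading edges is $o(k/a)$.
\end{lemma}

\begin{proof}
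Initially let $X$ contain only the root. While some edge satisfies $e(F_f)>K$, take such an edge $f$ farthest from the root, and add its lower vertices to $X$. This separates at least $K$ edges from $f$. They now lie in sets $F_g$ of size at most $K$, with $g$ leading, so they are not counted in any later step. Thus there are at most $k/K$ steps. The number of leading edges is at most $\Delta(T)(1+rk/K)=O(kL^{4-6r})$, which is $o(k/a)$ as $r\ge3$.
\end{proof}

Fix such a set $X$. The hypertrees $F_f$ with $f$ leading are the \emph{pieces}, and they partition $E(T)$. A vertex of $X$ has degree one in each piece containing it. The \emph{successors} of a leading edge $f$ are the leading edges which are children of edges of $F_f$. So $T_f$ is the union of $F_f$ and the branches of the successors of $f$.

Put $a_f:=a$ if $f$ is leading and $a_f:=1$ otherwise, and let $A_f:=\sum_{g\in E(T_f)}a_g$. For a leading edge $f$ and $w\in V$, define the up-set
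\[
\cU_f(w):=\{A\subseteq V:\text{some embedding of $T_f$ maps $\tp(f)$ to $w$ and all other vertices into }A\}.
\]
Membership of $A$ in $\cU_f(w)$ does not depend on whether $w\in A$. Our goal is to show that $\cU_{f_0}(w)\ne\emptyset$ for some $w$.

\section{Attaching small branches}\label{sec:small}

Call a leading edge $f$ \emph{small} if $e(T_f)\le k/L^3$, and \emph{large} otherwise. Lemma~\ref{lem:union} loses $3\tau$ each time it is used, so it cannot be applied to every small branch. In this section we attach a small branch at a cost proportional to its size.

\subsection{Potentials}
We will grow a small branch downwards, avoiding the vertices above the current edge. This perturbs each step only slightly, but over many steps the embedding could drift towards vertices of low degree. We prevent this with a potential $h_f(w)$, which bounds the load needed to embed $T_f$ at $w$.

Given functions $h_g\colon V\to[0,\infty)$ for the children $g$ of an edge $f$ with lower vertices $x_1,\dots,x_{r-1}$, put
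\[
G_f(\bv):=\sum_{i=1}^{r-1}\ \sum_{g:\,\tp(g)=x_i}h_g(v_i).
\]
The comparison between a step and its reversal in the following proof is inspired by the energy argument of Goles and Olivos~\cite{GO} for threshold dynamics.

\begin{lemma}\label{lem:potential}
There are functions $h_f\colon V\to[0,\infty)$, for $f\in E(T)$, with the following properties.
\begin{enumerate}[label={\rm(P\arabic*)}]
\item\label{P1} Let $w\in V$, and let $\cB$ be a set of arcs from $w$ with $\mu(\cB)\le2rk/L^3$. Then there is a set $\cN$ of arcs from $w$, disjoint from $\cB$, such that $\mu(\cN)\ge m/2$ and
\[
\frac{a_f}{\mu(\cN)}+\frac1{\mu(\cN)}\int_\cN G_f\,d\mu\le h_f(w).
\]
\item\label{P2} $\sum_w\pi(w)h_f(w)\le(1+o(1))A_f/\bar d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\beta:=2r/L$ and $b_f:=a_f/(1-\beta)$. We define the functions from the leaves upwards. Given $f$ and $w$, choose $\theta=\theta_f(w)\ge0$ with
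\[
\mu_w(G_f<\theta)\le m\le\mu_w(G_f\le\theta),
\]
which is possible since $m\le d(w)$. Let $h=h_f(w)>\theta$ be the solution of
\begin{equation}\label{eq:h}
\int\big(h-\max\{G_f,\theta\}\big)_+\,d\mu_w=b_f .
\end{equation}
By the choice of $\theta$ we have $m(h-\theta)\le b_f$.

For~\ref{P1}, note that $\mu(\cB)\le\beta m$. Let $\cN$ consist of the arcs from $w$ which are not in $\cB$ and satisfy $G_f<h$. Then $\mu(\cN)\ge(1-\beta)m\ge m/2$. The integrand in~\eqref{eq:h} is at most $h-\theta$ on $\cB$, at most $h-G_f$ on $\cN$, and zero elsewhere. Hence
\[
\int_\cN(h-G_f)\,d\mu\ge b_f-\beta m(h-\theta)\ge a_f,
\]
as required.

For~\ref{P2}, write $M_f:=\sum_wd(w)h_f(w)$ and $\|h_f\|:=\sum_wh_f(w)$, so that $\|h_f\|\le rM_f/k$. Define
\[
\mathrm{Loss}_f:=\int\big(\theta_f(v_0)-G_f(\bv)\big)_+\,d\mu,\qquad
\mathrm{Gain}_f:=\int\big(G_f(\bv)-h_f(v_0)\big)_+\,d\mu .
\]
For real numbers $G$ and $\theta<h$ we have $h-G=(h-\max\{G,\theta\})_++(\theta-G)_+-(G-h)_+$. Integrating this identity over all arcs, and using~\eqref{eq:h} and the symmetry of $\mu$, we get
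\begin{equation}\label{eq:M}
M_f=\sum_{g\text{ child of }f}M_g+b_fn+\mathrm{Loss}_f-\mathrm{Gain}_f .
\end{equation}

Let $f^*$ be a child of $f$ whose branch has the most edges, and let $f^{**}:=(f^*)^*$. Terms referring to an edge which does not exist are taken to be zero. We claim that
\begin{equation}\label{eq:loss}
\mathrm{Loss}_f\le\mathrm{Gain}_{f^*}+m\big(\|h_f\|-\|h_{f^{**}}\|\big).
\end{equation}
Indeed, $\theta_f(w)$ minimises the convex function $z\mapsto\int(z-G_f)_+\,d\mu_w-mz$. Compare it with $z=h_{f^{**}}(w)$, use $\theta_f(w)\le h_f(w)$, and sum over $w$. This gives
\[
\mathrm{Loss}_f\le\int\big(h_{f^{**}}(v_0)-G_f(\bv)\big)_+\,d\mu+m\big(\|h_f\|-\|h_{f^{**}}\|\big).
\]
If $f^{**}$ does not exist, the integral vanishes. Otherwise there are $i,j\ge1$ such that $G_f(\bv)\ge h_{f^*}(v_i)$ and $G_{f^*}(\bv)\ge h_{f^{**}}(v_j)$ for all $\bv$. By the symmetry of $\mu$, the integral is at most
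\[
\int\big(h_{f^{**}}(v_0)-h_{f^*}(v_i)\big)_+\,d\mu=\int\big(h_{f^{**}}(v_j)-h_{f^*}(v_0)\big)_+\,d\mu\le\mathrm{Gain}_{f^*}.
\]
This proves~\eqref{eq:loss}.

Let $C:=\max_gM_g/(nA_g)$, and suppose that the maximum is attained at $f$. The edges of $T_f$ split into maximal sequences of the form $g,g^*,g^{**},\dots$. Let $Q$ consist of the first two edges of each sequence. Summing~\eqref{eq:M} and~\eqref{eq:loss} over the edges of $T_f$ yields
\[
CnA_f=M_f\le\frac{nA_f}{1-\beta}+m\sum_{g\in Q}\|h_g\|\le\frac{nA_f}{1-\beta}+\frac{rm}{k}\,Cn\sum_{g\in Q}A_g .
\]
Passing from $g$ to a child other than $g^*$ at least halves the size of the branch. So each edge of $T_f$ lies in $T_g$ for at most $2(1+\log_2k)\le4L$ edges $g\in Q$, and thus $\sum_{g\in Q}A_g\le4LA_f$. It follows that $C\le(1-\beta)^{-1}+4rC/L$. Hence $C\le1+o(1)$, which is~\ref{P2}.
\end{proof}

\subsection{The cost of a small branch}
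For a small leading edge $f$, put
\[
c_f(w):=(1+\eta)h_f(w)+2\eta\,e(T_f)/k .
\]

\begin{lemma}\label{lem:small}
Let $f$ be a small leading edge and $w\in V$. Suppose that $B\subseteq V$ satisfies $|B|+r\,e(T_f)\le2rk/L^3$. Then every up-set $\cW$ satisfies
\[
\Phi\big(\cW\bx\cU_f(w)^{-B}\big)\le\Phi(\cW)+c_f(w).
\]
\end{lemma}

\begin{proof}
We use induction on $e(T_f)$. Let $F_f$ have edges $f=f_1,\dots,f_s$, with every edge preceding its children. We embed $F_f$ by the following growth process from $w$.

In step $i$, let $u:=\phi(\tp(f_i))$. Let $\cB$ consist of the arcs from $u$ which have a new vertex in $B$ or in the current image of $\phi$. Then $\mu(\cB)\le|B|+rs\le2rk/L^3$. Apply~\ref{P1} to $f_i$, $u$ and $\cB$, and choose an arc from the resulting set $\cN$ with probability proportional to its mass. Thus $\rho_i=1/\mu(\cN)\le2/m$.

The result is an embedding $\phi$ of $F_f$, and $S:=S(\phi)$ avoids $B$. Write $I:=S\cup\{w\}$ and $w_g:=\phi(\tp(g))$. By~\ref{P1},
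\[
\E\Big[a_{f_i}\rho_i+\sum_{g\text{ child of }f_i}h_g(w_g)\Big]\le\E\,h_{f_i}(w_{f_i}).
\]
Let $g_1,\dots,g_j$ be the successors of $f$. When we sum over $i$, the terms belonging to $f_2,\dots,f_s$ cancel, leaving
\begin{equation}\label{eq:super}
\E\Big[\Lambda+\sum_{i=1}^jh_{g_i}(w_{g_i})\Big]\le h_f(w).
\end{equation}
By Lemma~\ref{lem:light}, $S$ is $\lambda$-light for $\lambda:=(1+\eta)\E\Lambda+\eta s/k$.

Put $\cZ:=\cW\bx\cU_f(w)^{-B}$. Embeddings of the branches $T_{g_i}$ which are disjoint and avoid $B\cup I$, apart from their roots, combine with $\phi$ to give an embedding of $T_f$. Therefore
\[
\cW^{-S}\bx\cU_{g_1}(w_{g_1})^{-(B\cup I)}\bx\cdots\bx\cU_{g_j}(w_{g_j})^{-(B\cup I)}\subseteq\cZ^{+S}.
\]
We have $|I|\le rs$ and $e(T_{g_i})\le e(T_f)-s$. So the induction hypothesis applies to each $g_i$ in turn, with $B\cup I$ in place of $B$, and gives
\[
\Phi(\cZ^{+S})\le\Phi(\cW^{-S})+\sum_{i=1}^jc_{g_i}(w_{g_i}).
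\]
Now take expectations, and apply Lemma~\ref{lem:match}(i) to $\cZ$ and Lemma~\ref{lem:match}(ii) to $\cW$. We obtain
\[
\Phi(\cZ)\le\Phi(\cW)+\lambda\big(1-\Phi(\cZ)+\Phi(\cW)\big)+2k^{-2}+\E\sum_{i=1}^jc_{g_i}(w_{g_i}).
\]
Since $\cZ\subseteq\cW$, the factor multiplying $\lambda$ is at most one. As $2k^{-2}\le\eta s/k$, the lemma follows from~\eqref{eq:super}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The argument has the following steps.
\begin{itemize}
\item We work upwards through the large leading edges $f$, and bound the average of $\Phi(\cU_f(w))$ when $w$ has distribution $\pi$.
\item We embed the piece $F_f$ by Lemma~\ref{lem:stationary}. This embedding is light when viewed from its top, and also when viewed from the top of any successor.
\item Viewed from below, the piece can be avoided cheaply by the large branches hanging from it. Viewed from above, it can be found cheaply in a random set.
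\item Small branches are attached by Lemma~\ref{lem:small}. Lemma~\ref{lem:union} is needed only where two large branches meet, which happens at most $L^3$ times.
\end{itemize}

We now give the details. For a large leading edge $f$, let
\[
u_f:=\sum_w\pi(w)\,\Phi(\cU_f(w)).
\]
For a small leading edge $f$, let $\bar c_f:=\sum_w\pi(w)c_f(w)$.

Fix a large leading edge $f$, and write $F:=F_f$ and $s:=e(F)$. Let $g_1,\dots,g_j$ be the large successors of $f$, where possibly $j=0$. We will show that
\begin{equation}\label{eq:rec}
u_f\le\sum_{i=1}^ju_{g_i}+\sum_{g\text{ small successor of }f}\bar c_g+\frac{(1+\eta)s}{\bar d}+\frac{2\eta s+2ra}{k}+3\tau|j-1|+\frac{j+1}{k^2}.
\end{equation}

Let $\phi$ be the random embedding of $F$ from Lemma~\ref{lem:stationary}, and let $I$ be its image. Put $w:=\phi(\tp(f))$, and put $w_g:=\phi(\tp(g))$ for each successor $g$. All these vertices have distribution $\pi$. Define the random variables
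\[
\Lambda^\circ:=\sum_{y\in V(F)}\frac{\deg_F(y)-1}{d(\phi(y))},\qquad
\lambda:=(1+\eta)\Lambda^\circ+\frac{2\eta s+2ra}{k}.
\]
We have $\sum_y(\deg_F(y)-1)=s-1$ and $\E[1/d(\phi(y))]=1/\bar d$. Hence $\Lambda^\circ\le rs/k$ and $\lambda\le1$ always, and
\begin{equation}\label{eq:lambda}
\E\lambda\le\frac{(1+\eta)s}{\bar d}+\frac{2\eta s+2ra}{k}.
\end{equation}

Consider any vertex $y\in X\cap V(F)$. It has degree one in $F$. Root $F$ at $y$ and condition on $\phi(y)=v$. The conditional law of $\phi$ is at most $1+1/L$ times the law of the free process from $v$, whose load is $a/d(v)+\Lambda^\circ$. In particular, these two laws have total variation distance at most $1/L$. So the expectations of $\Lambda^\circ$ under them differ by at most $rs/(kL)$. Lemma~\ref{lem:light} now shows that
\begin{equation}\label{eq:twoway}
\text{given $\phi(y)=v$, a suitable ordering of $I\setminus\{v\}$ is $\E[\lambda\mid\phi(y)=v]$-light.}
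\end{equation}

Let $\cZ_\phi$ be the $\bx$-product of the up-sets $\cU_g(w_g)^{-I}$ over all successors $g$ of $f$. Put
\[
U:=\Phi(\cU_f(w)),\qquad U':=\sum_{i=1}^j\Phi(\cU_{g_i}(w_{g_i})),\qquad R:=\Phi(\cZ_\phi).
\]
We compare $U$ with $R$, and then $R$ with $U'$.

Let $S:=I\setminus\{w\}$. The up-set $\cU_f(w)^{+S}$ contains both $\cU_f(w)$ and $\cZ_\phi$. Hence $(U-R)_+\le U-\Phi(\cU_f(w)^{+S})$. Condition on $w$, and apply Lemma~\ref{lem:match}(i) and~\eqref{eq:twoway} with $y=\tp(f)$. Averaging over $w$ gives
\begin{equation}\label{eq:up}
\E(U-R)_+\le\E[\lambda(1-U)]+k^{-2}.
\end{equation}

Next, combine the large successors by Lemma~\ref{lem:union}, or use $\Phi(2^V)=\tau$ if $j=0$. Then add the small successors one at a time by Lemma~\ref{lem:small} with $B=I$. This is allowed because $|I|\le rK\le rk/L^3$. We obtain $R\le U'+D$, where
\[
D:=\sum_{i=1}^j\Big(\Phi\big(\cU_{g_i}(w_{g_i})^{-I}\big)-\Phi\big(\cU_{g_i}(w_{g_i})\big)\Big)+3\tau|j-1|+\sum_{g\text{ small successor of }f}c_g(w_g).
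\]
Note that $D\ge0$. In the $i$-th term of the first sum we may replace $I$ by $I\setminus\{w_{g_i}\}$. Condition on $w_{g_i}$, and apply Lemma~\ref{lem:match}(ii) and~\eqref{eq:twoway} with $y=\tp(g_i)$. Averaging, and summing over $i$, we get
\begin{equation}\label{eq:down}
\E D\le\E[\lambda U']+\xi-k^{-2},\quad\text{where}\quad
\xi:=\frac{j+1}{k^2}+3\tau|j-1|+\sum_{g\text{ small successor of }f}\bar c_g .
\end{equation}

Since $(U-U')_+\le(U-R)_++D$ and $0\le\lambda\le1$, it follows from~\eqref{eq:up} and~\eqref{eq:down} that
\[
\E(U-U')_+\le\E\big[\lambda(1-U+U')\big]+\xi\le\E\lambda+\E(U'-U)_++\xi .
\]
In other words, $\E U-\E U'\le\E\lambda+\xi$. Together with~\eqref{eq:lambda}, this proves~\eqref{eq:rec}.

It remains to sum~\eqref{eq:rec} over all large leading edges. Under the successor relation they form a rooted tree with root $f_0$. The leaves of this tree have edge-disjoint branches, each with more than $k/L^3$ edges, so there are at most $L^3$ leaves. Hence the numbers $|j-1|$ sum to at most $2L^3$, and the terms $3\tau|j-1|$ contribute at most $6/L$. By Lemma~\ref{lem:cut}, the terms $2ra/k$ and $(j+1)/k^2$ contribute $o(1)$.

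The pieces of the large leading edges and the branches of their small successors partition $E(T)$. For each such successor $g$, property~\ref{P2} gives
\[
\bar c_g\le(1+\eta+o(1))\frac{A_g}{\bar d}+\frac{2\eta\,e(T_g)}{k}.
\]
By Lemma~\ref{lem:cut} again, the differences $A_g-e(T_g)$ sum to $o(k)$. Altogether,
\[
u_{f_0}\le(1+\eta)\frac k{\bar d}+2\eta+o(1)\le\frac{1+\eps/10}{1+\eps}+\frac\eps5+o(1)\le1-\frac\eps5<1-\tau=\Phi(\emptyset).
\]
So $\cU_{f_0}(w)$ is non-empty for some $w$, and $H$ contains $T_{f_0}=T$. \qed

\section{Concluding remarks}\label{sec:concl}

\subsection{Double stars}
The \emph{double star} $D_s$ consists of a central edge and $s$ further edges at each of two of its vertices, the \emph{centres}. It has $2s+1$ edges.

\begin{proof}[Proof of Proposition~\ref{prop:star}]
Let $q:=r-1$. Choose $c>0$ small in terms of $q$, and let $N$ be a large prime. Take a projective plane of order $q$, and replace each point $p$ by the class $\{p\}\times\mathbb Z_N$. For each line $\ell$ and each $p\in\ell$, independently choose a uniformly random permutation $\sigma_{\ell,p}$ of $\mathbb Z_N$. For each line $\ell=\{p_0,\dots,p_q\}$ and all $x,y\in\mathbb Z_N$, include the edge
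\[
\big\{\big(p_i,\sigma_{\ell,p_i}(x+iy)\big):0\le i\le q\big\},
\]
and call $y$ its \emph{label}. The resulting $r$-graph is linear and $rN$-regular. Put $s:=\lceil(1-c)rN/2\rceil$, so that $rN\ge(1+c)(2s+1)$. We show that with positive probability there is no copy of $D_s$.

The centres $w,w'$ of a copy lie in the classes of distinct points $p,p'$. Let $\ell_0=\ell_0'$ be the line through $p$ and $p'$. Let $\ell_1,\dots,\ell_q$ and $\ell'_1,\dots,\ell'_q$ be the other lines through $p$ and $p'$, respectively. Suppose that the copy has $\alpha_iN$ non-central edges at $w$ coming from $\ell_i$, and $\beta_jN$ non-central edges at $w'$ coming from $\ell'_j$.

For $i,j\ge1$, these edges use distinct vertices in the class of $\ell_i\cap\ell'_j$, so $\alpha_i+\beta_j\le1$. A third point of $\ell_0$ shows that $\alpha_0+\beta_0\le1$. As $\sum_i\alpha_i=\sum_j\beta_j\ge(1-c)r/2$, it follows that $\alpha_i+\beta_j\ge1-cr$ for all $i,j\ge1$. Writing $\alpha:=\alpha_1$, we deduce that $|\alpha_i-\alpha|\le cr$ and $|\beta_j-(1-\alpha)|\le cr$ for $i,j\ge1$. Since $\alpha_0,\beta_0\le1$ and $q\ge3$, we also have $1/4\le\alpha\le3/4$.

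Fix $w,w'$ and numbers $\alpha_i,\beta_j$ with these properties, and condition on the permutations at $p$ and $p'$. An edge through $w$ or $w'$ is determined by its line and its label. Put $\mathrm{ent}(\alpha):=-\alpha\log\alpha-(1-\alpha)\log(1-\alpha)$, which exceeds $1/2$. Below, $\delta$ tends to zero with $c$.

There are at most $\exp((2q\,\mathrm{ent}(\alpha)+\delta)N)$ choices for the sets of labels used on the $2q$ lines other than $\ell_0$. Fix one choice. In the $q^2$ classes of the points $\ell_i\cap\ell'_j$, the chosen edges at $w$ and at $w'$ cover independent uniformly random sets. So the probability that they are disjoint in all these classes is
\[
\prod_{i,j\ge1}\binom{(1-\alpha_i)N}{\beta_jN}\Big/\binom{N}{\beta_jN}\le\exp\big((-q^2\,\mathrm{ent}(\alpha)+\delta)N\big).
\]
We have $q^2-2q\ge3$, and there are only polynomially many choices for $w,w'$ and the numbers $\alpha_i,\beta_j$. A union bound finishes the proof.
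\end{proof}

\subsection{Further remarks and open cases}
The bound on $\Delta(T)$ was used only in Lemma~\ref{lem:cut}. Theorem~\ref{thm:main} therefore remains true if vertices of larger degree are present but meet at most $k/(\log k)^{5r}$ edges in total, since these vertices can be added to $X$.

Beyond this, our proof does not handle larger degrees. It needs the pieces to be much larger than $\Delta(T)$, whereas Lemmas~\ref{lem:light} and~\ref{lem:stationary} need them to have fewer than $\sqrt k$ edges. We expect that $\Delta(T)=o(k)$ suffices for every $r$. Proposition~\ref{prop:star} does not apply to triple systems, and it is possible that $\exl(n,T)\le(1+o(1))kn/3$ for all $3$-uniform hypertrees with $k$ edges. Finally, we do not know whether $\exl(n,P_k)\le(k+O_r(1))n/r$.

\begin{thebibliography}{99}

\bibitem{BFMPY} M.~Buci\'c, B.~Frederickson, A.~M\"uyesser, A.~Pokrovskiy and L.~Yepremyan, \emph{Towards Graham's rearrangement conjecture via rainbow paths}, arXiv:2503.01825.

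\bibitem{CGJ} C.~Collier-Cartaino, N.~Graber and T.~Jiang, \emph{Linear Tur\'an numbers of linear cycles and cycle-complete Ramsey numbers}, Combin. Probab. Comput. \textbf{27} (2018).

\bibitem{ER} B.~Elliott and V.~R\"odl, \emph{Embedding hypertrees into Steiner triple systems}, J. Graph Theory \textbf{91} (2019).

\bibitem{EG} P.~Erd\H os and T.~Gallai, \emph{On maximal paths and circuits of graphs}, Acta Math. Acad. Sci. Hungar. \textbf{10} (1959), 337--356.

\bibitem{GO} E.~Goles and J.~Olivos, \emph{Periodic behaviour of generalized threshold functions}, Discrete Math. \textbf{30} (1980), 187--189.

\bibitem{GRS} A.~Gy\'arf\'as, M.~Ruszink\'o and G.~N.~S\'ark\"ozy, \emph{Linear Tur\'an numbers of acyclic triple systems}, European J. Combin. \textbf{99} (2022).

\bibitem{IKLM} S.~Im, J.~Kim, J.~Lee and A.~Methuku, \emph{A proof of the Elliott--R\"odl conjecture on hypertrees in Steiner triple systems}, Forum Math. Sigma \textbf{12} (2024).

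\bibitem{IL} S.~Im and H.~Lee, \emph{Dirac's theorem for linear hypergraphs}, SIAM J. Discrete Math. (2025).

\bibitem{KKKO} J.~Kim, D.~K\"uhn, A.~Kupavskii and D.~Osthus, \emph{Rainbow structures in locally bounded colourings of graphs}, Random Structures Algorithms \textbf{56} (2020).

\bibitem{PS} N.~Pippenger and J.~Spencer, \emph{Asymptotic behavior of the chromatic index for hypergraphs}, J. Combin. Theory Ser. A \textbf{51} (1989), 24--42.

\bibitem{RS} O.~Riordan and A.~Scott, \emph{A short proof of the Erd\H os--S\'os Conjecture}, arXiv:2609.15893.

\bibitem{Rus} L.~Russo, \emph{On the critical percolation probabilities}, Z. Wahrsch. Verw. Gebiete \textbf{56} (1981), 229--237.

\bibitem{RSz} I.~Z.~Ruzsa and E.~Szemer\'edi, \emph{Triple systems with no six points carrying three triangles}, Colloq. Math. Soc. J\'anos Bolyai \textbf{18} (1978), 939--945.

\bibitem{Wil} R.~M.~Wilson, \emph{An existence theory for pairwise balanced designs, III}, J. Combin. Theory Ser. A \textbf{18} (1975), 71--79.

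\bibitem{Wood} D.~R.~Wood, \emph{The Erd\H os--S\'os Theorem}, arXiv:2609.17877.

\bibitem{ZY} J.~Zhou and X.~Yuan, \emph{Tur\'an problems for star-path forests in hypergraphs}, Discrete Math. (2025).

\end{thebibliography}

\appendix

\section{The codegree calculation}

\begin{proof}[Proof of Lemma~\ref{lem:light}]
Write $S:=S(\phi)$. Let $S'$ be the set of its first $r-1$ entries, and let $S'':=S\setminus S'$. Fix $q\in[\tau,1-\tau]$, and split $Y_z^q=Y_z'+Y_z''$ according to whether $z\in S'$ or $z\in S''$. The first part is bounded deterministically:
\begin{equation}\label{eq:first}
Y_z'\le\tau^{-(r-2)}\,\Pro[z\in S']\le(1+1/L)\,a\rho_1 .
\end{equation}

We bound the second part through its $p$-th moment, where $p:=\lceil L^2\rceil$. Put
\[
W:=(1+\eta/3)\sum_{i=2}^s\E\rho_i+\frac{\eta s}{2k}.
\]
We claim that all $z\in V$ and all $B\subseteq V$ with $|B|\le prK$ satisfy
\begin{equation}\label{eq:W}
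\E\big[\one\{z\in S''\}\,\tau^{-|S_{<z}\cap B|}\big]\le W .
\end{equation}

Put $\rho:=2/m$ and $\zeta:=a\rho\,prK$. By~\eqref{eq:param}, we have $K\zeta=O(L^{-4})$, $\rho K\zeta=O(L^{-2}/k)$ and $a\le K$. Until~\eqref{eq:W} is proved, expectations refer to the growth process.

Let $N_i$ be the number of new vertices of step $i$ which lie in $B$, and put $Z_i:=\tau^{-(N_1+\dots+N_i)}$. Given the earlier steps, any fixed vertex is new in step $i$ with probability at most $\rho_i\le\rho$. So the conditional expectation of $\tau^{-N_i}$ is at most $1+a\rho|B|\le1+\zeta$. Hence
\[
\E Z_i\le(1+\zeta)^K\le1+2K\zeta\le2 .
\]

Let $\cE_i$ be the event that $z$ is a new vertex of step $i$. Let $\cE_i'$ be the event that, in addition, another new vertex of that step lies in $B$. On injective outcomes, the variable in~\eqref{eq:W} is at most $\sum_{i=2}^sZ_{i-1}(\one_{\cE_i}+a\one_{\cE_i'})$. For $i\ge2$ we have
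\[
\E[Z_{i-1}\one_{\cE_i}]\le\E[Z_{i-1}\rho_i]\le\E\rho_i+\rho\,\E[Z_{i-1}-1]\le\E\rho_i+2\rho K\zeta .
\]

To estimate $\cE_i'$, for $u\ne z$ let $\kappa(u)$ be the total weight of the edges of $H$ containing $u$, $z$ and a third vertex from $B$. Put $\kappa(z):=0$. Since $\omega$ is a fractional packing, $\sum_u\kappa(u)\le r|B|$. If the earlier steps have mapped $\tp(f_i)$ to $u$, then $\cE_i'$ has conditional probability at most $\rho\kappa(u)$.

As the root has degree one and $i\ge2$, the image of $\tp(f_i)$ is a new vertex of some step $j<i$. Given the steps before $j$, the product of $\tau^{-N_j}$ and the indicator that this image equals $u$ has expectation at most $a\rho$. Each other step contributes a factor of at most $1+\zeta$. So $\E[Z_{i-1}\one\{\phi(\tp(f_i))=u\}]\le2a\rho$, and
\[
a\,\E[Z_{i-1}\one_{\cE_i'}]\le a\cdot2a\rho\cdot\rho\,r|B|\le2ra\rho\zeta .
\]
The left side of~\eqref{eq:W} is therefore at most
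\[
(1+1/L)\Big(\sum_{i=2}^s\E\rho_i+s(2K+2ra)\rho\zeta\Big)\le W,
\]
as claimed.

Now let $S^1,\dots,S^p$ be independent copies of $S$. When they all contain $z$, put $B_j:=\bigcup_{i<j}S^i_{<z}$. Expanding the $p$-th power and averaging over $V_q$ first, we find that
\[
\E\big[Y_z''(V_q)^p\big]=\E\prod_{j=1}^p\one\{z\in(S^j)''\}\,q^{-|S^j_{<z}\cap B_j|}\le\Pro[z\in S]\,W^{p-1}.
\]
Here we used $q\ge\tau$ and applied~\eqref{eq:W} to $S^p,\dots,S^2$ in turn. Since $(y-t)_+\le y^p/t^{p-1}$ for all $y\ge0$ and $t>0$, it follows that
\[
\sum_{z\in V}\E\big(Y_z''(V_q)-(1+\eta/3)W\big)_+\le rK(1+\eta/3)^{-(p-1)}\le k^{-2}.
\]
Finally, $(1+1/L)a\rho_1+(1+\eta/3)W\le\lambda$. Together with~\eqref{eq:first}, this shows that $S$ is $\lambda$-light.
\end{proof}

\end{document}
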